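# The error term in the asymptotic sieve for primes

Claude

*Autonomous unpublished manuscript*

## 1. Heuristics and statement of results

Knowing how a sequence is distributed among the multiples of each modulus does not tell us how many primes it contains. This is the parity problem of Selberg [S] and Bombieri [B]. Friedlander and Iwaniec [FI] overcame it by adding to the sieve axioms an estimate for bilinear forms with Möbius coefficients, and with the resulting sieve they counted the primes $a^2+b^4$ in [FI2]. Later Ford [F] constructed sequences which show the limits of a fixed level of distribution, and Ford and Maynard [FM] decided when an asymptotic formula follows from bilinear estimates with arbitrary coefficients.

Here we keep the axioms of [FI]. We replace the error term by its square, lower the required level from $x^{2/3}$ to $x^{1/2+\kappa}$, and show that neither the exponent $2$ nor the exponent $\frac12$ can be improved.

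Let $a_n\ge0$ be supported on squarefree $n\le x$. Put
$$S(x)=\sum_{p\le x}a_p\log p,\qquad A(t)=\sum_{n\le t}a_n,$$
$$A_d(t)=\sum_{n\le t,\ d\mid n}a_n=g(d)A(t)+r_d(t),\tag{1.1}$$
where $g$ is multiplicative. As in [FI] we assume
$$A_d(x)\ll d^{-1}\tau(d)^8A(x)\qquad(d\le x^{1/3}),\tag{1.2}$$
$$0\le g(p)<1,\qquad g(p)\ll p^{-1},\tag{1.3}$$
$$\sum_{p\le y}g(p)=\log\log y+c+O\big((\log y)^{-10}\big)\qquad(y\ge2).\tag{1.4}$$
The expected value of $S(x)$ is $HA(x)$, where (see [FI, (1.13), (1.14)])
$$H=-\sum_d\mu(d)g(d)\log d=\prod_p(1-g(p))(1-1/p)^{-1}.$$
The two principal hypotheses are
$$\sum_{d\le D}\mu^2(d)|r_d(t)|\le A(x)(\log x)^{-2^{22}}\qquad(t\le x),\tag{R}$$
$$\sum_m\Big|\sum_{N<n\le2N}\gamma(n,C)\mu(mn)a_{mn}\Big|\le A(x)(\log x)^{-2^{22}},\tag{B}$$
where $\gamma(n,C)=\sum_{d\mid n,\,d\le C}\mu(d)$. We ask for (B) whenever
$$\Delta^{-1}\sqrt D<N<\delta^{-1}\sqrt x,\tag{B1}$$
$$1\le C\le\min(x/D,\ N/\Delta).\tag{B2}$$

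Theorem 1 of [FI] assumes $D>x^{2/3}$, requires (B) for all $C\le x/D$, and gives
$$S(x)=HA(x)\Big\{1+O\Big(\frac{\log\delta}{\log\Delta}\Big)\Big\}.\tag{1.5}$$
Below the level $x^{2/3}$ that range of $C$ would reach $N$, where no cancellation can be expected. With (B2) the inner sum always contains a Möbius variable larger than $\Delta$.

We shall prove the following.

**Theorem 1.** *There is an absolute constant $\alpha$ with the following property. Let $\kappa>0$,*
$$x^{\frac12+\kappa}\le D<x,\qquad\delta\ge2,\qquad\delta^\alpha\le\Delta\le x^{\kappa/10},$$
*and put $Q=\Delta\sqrt{x/D}$. Under the above hypotheses,*
$$S(x)=HA(x)\Big\{1+O\Big(\Big(\frac{\log\delta}{\log Q}\Big)^2\log\frac{2\log Q}{\log\Delta}\Big)\Big\}.\tag{1.6}$$
*The implied constant depends only on $\kappa$, $g$ and the constant in* (1.2).

The error term is always $O((\log\delta/\log\Delta)^2)$. As observed in [FI], it is enough to prove (1.5) when $\delta^\alpha\le\Delta\le x^{1/60}$, so Theorem 1 contains it. Moreover, for $D=x^\theta$ with fixed $\theta$, we may take $\Delta=\delta^\alpha$ and obtain an asymptotic formula whenever $\delta=x^{o(1)}$. In that case (1.5) gives only an upper bound.

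In applications $\delta$ is a power of $\log x$ and $\Delta$ is a power of $x$. In Section 10 we deduce the following, which sharpens the error term $O(\log\log x/\log x)$ of [FI2].

**Corollary.** *With $a,b$ running over positive integers,*
$$\sum_{a^2+b^4\le x}\Lambda(a^2+b^4)=\frac4\pi\Big(\int_0^1\sqrt{1-t^4}\,dt\Big)x^{3/4}\Big\{1+O\Big(\Big(\frac{\log\log x}{\log x}\Big)^2\Big)\Big\}.$$

Section 11 shows how far Theorem 1 is best possible. Let $D=x^\theta$, and let $\Delta$ be a small power of $x$.

- For every $\frac12<\theta<\frac34$, the error term in (1.6) is attained.
- For $\theta<\frac12$, no asymptotic formula follows.
- For every $\frac23\le\theta<\frac34$, and in infinitely many other intervals of $\theta$, no asymptotic formula follows if the lower limit in (B1) is raised above $\sqrt D$ by a power of $x$.

For $\theta\ge\frac34$ we do not determine the true exponent of the error. Nor do we know whether the last logarithm in (1.6) is needed when $\Delta=x^{o(1)}$.

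The closest general results are Theorems 2.2 and 2.3 of [FM]. They cover levels down to $x^{1/2}$, and give an error $O(\xi)$, where there is continuity, when the ranges are shortened by a fixed power $x^\xi$. Since they require arbitrary coefficients, they do not apply to (B). The difference is real. At level $x^{0.7}$, arbitrary coefficients give an asymptotic formula from the range $[x^{0.4},x^{0.5}]$, whereas (B) must start at $x^{0.35}$.

To see where the square comes from, note that for squarefree $n>1$
$$\Lambda(n)=2\Big(\sum_{d\mid n,\ d<\sqrt n}\mu(d)\Big)\Big(\sum_{d\mid n,\ d<\sqrt n}\mu(d)\log\frac{\sqrt n}d\Big).\tag{1.7}$$
Indeed, by the symmetry $d\mapsto n/d$, the first sum vanishes if $\mu(n)=1$ and the second equals $\frac12\Lambda(n)$ if $\mu(n)=-1$. Write the two divisors as $bc$ and $b'c$, with $n=bcb'c'$. The terms with $bcb'\le D$ fall to (R). In the others $b,b'>D/\sqrt x$, and we may try (B) with any of $b,b',bc,bc',b'c,b'c'$ as the inner variable. A term which escapes all six attempts satisfies two independent conditions, each confining a logarithm to an interval of length $O(\log\delta)$, or else it satisfies one such condition and has a small weight.

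We use a truncated form of (1.7), which belongs to the family of identities of Vaughan and Heath-Brown [HB]. The preliminary upper-bound sieve, which goes back to [B], and the averaging over cut-off points are taken from [FI].

## 2. Technical reductions

We may suppose that $x$ is large and, replacing $\delta$ by $\delta^{16}$, that $\delta\ge2^{16}$. Put
$$L=\log x,\quad\varepsilon=\log\delta,\quad\eta=\log\Delta,\quad K_0=\log\frac xD,\quad w=\log Q=\tfrac12K_0+\eta.$$
Then (B1) reads $L/2-w<\log N<L/2-\varepsilon$, and $\eta\le\kappa L/10$. The constants in the notation $O(\varepsilon)$ are absolute. We choose $\alpha$ last, so that each such quantity is less than $\eta/10$. A quantity is called *negligible* if it is $\ll A(x)(\varepsilon/L)^2$. All moduli are squarefree, and $\omega(n)$ is the number of prime factors of $n$.

For primes $x^{1/4}<p\le x^{1/2}$ we have $r_p(\delta)=-g(p)A(\delta)$. Hence $LA(\delta)$ is negligible, by (R) and (1.4).

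The first lemma is a variant of the divisor estimate in [FI, §2].

**Lemma 1.** $\sum_na_n18^{\omega(n)}\ll A(x)L^{2^{18}}$.

*Proof.* Let $s=[\omega(n)/3]$. Among three disjoint sets of $s$ prime factors of $n$, one has product at most $x^{1/3}$. So $n$ has at least $\frac13\binom{3s}s\gg6^s$ divisors $d\le x^{1/3}$ with $\omega(d)=s$. As $18^3<6\cdot2^{10}$, we get $18^{\omega(n)}\ll\sum_{d\mid n,\,d\le x^{1/3}}\tau(d)^{10}$. Now apply (1.2). □

Put $r_d^*=\max_{t\le x}|r_d(t)|$ and $R=L^{2^{21}}$. Divide the integers up to $x$ into $O(R)$ intervals, on each of which $A(t)$ varies by at most $A(x)/R$. Since $A_d(t)$ is monotonic, $r_d^*$ exceeds the largest value of $|r_d|$ at an endpoint by at most $g(d)A(x)/R$. Thus (R) gives $\sum_{d\le D}r_d^*\ll A(x)L^{1-2^{21}}$. Lemma 1 and (1.4) give $\sum_{d\le D}16^{\omega(d)}r_d^*\ll A(x)L^{2^{18}}$. By Hölder's inequality with exponents $4$ and $4/3$,
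$$\sum_{d\le D}8^{\omega(d)}r_d^*\ll A(x)L^{-2^{18}-20}.\tag{R$'$}$$

Next we put (B) in a form which accepts arbitrary cut-offs. By a *shift* we mean the sum of two independent random variables uniform on $[0,\log2]$. Its density is denoted by $\psi$, and $\mathbb E$ denotes expectation. A pair $(l,i)$ with $i\ge0$ is *admissible* if
$$L/2-w+\varepsilon\le l+i\le L/2-\varepsilon,\qquad l\ge\eta+\varepsilon.\tag{2.1}$$

**Lemma 2.** *There are numbers $\mathcal B_m\ge0$ with*
$$\sum_m8^{\omega(m)}\mathcal B_m\ll A(x)L^{-10}\tag{B$'$}$$
*and the following property. Let $u,u'$ be independent, each a shift or a sum of two independent shifts. Let $f$ be measurable and supported on admissible pairs, with $|f|\le1$. Then both*
$$\mathbb E\sum_b\sum_{c\le x/D}\mu(b)a_{bcm}f(\log b+u,\log c+u')\quad\text{and}\quad\mathbb E\sum_b\mu(b)a_{bm}f(\log b+u,0)$$
*are $O(\mathcal B_m)$.*

*Proof.* The inner sum in (B) has absolute value
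$$B_m(N,C)=\Big|\sum_{N<bc\le2N,\ c\le C}\mu(b)a_{bcm}\Big|.$$
Redefine this to be zero when (B1) or (B2) fails, and put
$$\mathcal B_m=L^2\int\Big(B_m(N,1)+B_m(N,x/D)+\int B_m(N,C)\frac{dC}C\Big)\frac{dN}N.$$
Our only use of (B) is through its consequence
$$\sum_m\mathcal B_m\ll A(x)L^{-2^{21}}.\tag{2.2}$$
Lemma 1 gives $\sum16^{\omega(m)}\mathcal B_m\ll A(x)L^{2^{18}+4}$, and (B′) follows by Hölder's inequality.

By freezing any second summands we may suppose that $u,u'$ are single shifts, at the cost of replacing $\varepsilon$ by $\varepsilon/2$ in the lower bounds of (2.1). The first expectation is then
$$\iint f(l,i)\sum_b\sum_{c\le x/D}\mu(b)a_{bcm}\psi(l-\log b)\psi(i-\log c)\,dl\,di.$$
Insert the formula
$$\psi(l-\log b)=(\log2)^{-2}\int1_{N<bc\le2N}\,1_{2N<ce^l\le4N}\,\frac{dN}N.$$
Only $N$ with $\frac1{16}\le Ne^{-l-i}\le\frac12$ occur, and these satisfy (B1). Also $4Ne^{-l}\le N/\Delta$. For given $l,i,N$, partial summation in $c$ therefore bounds the sum by a constant times
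$$B_m(N,2Ne^{-l})+B_m(N,4Ne^{-l})+B_m(N,x/D)+\int B_m(N,C)\frac{dC}C.$$
Integration over $l,i,N$ gives $O(\mathcal B_m)$. The second expectation is treated in the same way with $c=1$. □

We shall also use, with $\sigma_k=\prod_{p\mid k}(1+p^{-1/2})$ and $y\ge2$, the bound
$$M_k(y)=\sum_{b\le y,\ (b,k)=1}\mu(b)g(b)\ll\sigma_k(\log y)^{-8}.\tag{2.3}$$
This is [FI, (2.4)] with $8$ in place of $6$, and it follows from the same proof. That proof takes $\log z=\log y/(\log\log y)^2$. Apart from terms smaller than any power of $1/\log y$, it bounds $M_k(y)$ by
$$\sigma_k(\log z)^{-10}(\log y)\sum m^{-1}g(n),$$
where $mn\le y$ is squarefree and has no prime factor below $z$. The last sum is estimated there by $(\log y)^2$, but by (1.4) it is $\ll(\log y/\log z)^2$. This gives (2.3).

## 3. The upper-bound sieve

We use the Brun–Hooley weights [FH]. For $1\le y\le z$ and $r\ge1$, let $\mathcal P_r$ be the set of primes $p>y$ with $z^{2^{-r}}<p\le z^{2^{1-r}}$. For squarefree $n$, let $n_r$ be the product of its prime factors in $\mathcal P_r$, and put
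$$\rho(n;y,z)=\prod_{r\ge1}\ \sum_{d\mid n_r,\ \omega(d)\le2r}\mu(d)=\sum_{\nu\mid n}\lambda_\nu.$$
Here $\lambda_1=1$, $|\lambda_\nu|\le1$, and $\nu\le z^8$ is composed of primes in $(y,z]$.

If $\omega(n_r)=j\ge1$, the $r$-th factor is $\binom{j-1}{2r}\le\min(2^j,4^{-r}3^j)$. Hence $0\le\rho(n;y,z)\le\prod_r\tau(n_r)$ and
$$\rho(n;y,z)\le\sum_{\mathcal R}\Big(\prod_{r\in\mathcal R}4^{-r}\Big)f_{\mathcal R}(n).\tag{3.1}$$
Here $\mathcal R$ runs over finite sets of indices, and $f_{\mathcal R}$ is multiplicative. Its value is $3$ at the primes of $\mathcal P_r$ with $r\in\mathcal R$, is $0$ at the other primes in $(y,z]$, and is $1$ at all remaining primes.

Let $\beta$ be an absolute multiple of $\varepsilon$, to be fixed in Section 7. Put
$$\rho_n=\rho(n;1,\delta^{1/8}),\qquad P=e^\beta,\qquad\log Z=\tfrac1{40}\min(w,\kappa L/10).$$
Then $\log Z\asymp w$. If $\alpha$ is large, then $P\le\Delta^{1/40}\le Z$.

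For multiplicative $\varphi\ge0$, supported on squarefree numbers and with $\varphi(p)\ll1/p$, we have the standard bound
$$\sum_{y\le k\le2y}\varphi(k)\le\frac1{\log y}\sum_{m\le2y}\varphi(m)\sum_{y\le mp\le2y}\varphi(p)\log p\ll\frac1{\log y}\prod_{p\le2y}(1+\varphi(p)).\tag{3.2}$$

**Lemma 3.** *Let $P\le z\le Z$. For $j=1,2,3$, let $\log k_j$ run over an interval $I_j$ of given length $|I_j|\ge1$, where the positions of $I_2,I_3$ may depend on $k_1$. Suppose for each $j$ that either $I_j\subset[0,O(w)]$, and put $\Theta_j=1$, or $I_j\subset[\log Z,\infty)$, and put $\Theta_j=|I_j|/w$. Then*
$$\sum_{k=k_1k_2k_3\le D/(\delta z^8)}\rho(k;z,Z)\sum_{k\mid n}a_n\rho_n\rho(n;P,z)\ll A(x)\Big(\frac{\Theta_1\Theta_2\Theta_3}{\log z}+L^{-10}\Big).$$
*If $I_3\subset[0,O(w)]$ and $s$ is fixed, this remains true with the factor $\min(\tau(k_3)^s,L^{2^{18}+5})$ inserted.*

*Proof.* Write $\rho'(n)=\rho_n\rho(n;P,z)=\sum_{\nu\mid n}\lambda'_\nu$ and apply (1.1) to $A_{[\nu,k]}(x)$. Apart from the optional factor, a modulus $d$ occurs with total weight at most $7^{\omega(d)}$. So (R′) disposes of the remainders.

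Let $h(p)=g(p)/(1-g(p))$, extended multiplicatively to squarefree numbers, and let $\Pi$ be the product of the primes $p\le z$ not dividing $k$. Then
$$\sum_\nu\lambda'_\nu g([\nu,k])=g(k)\sum_{m\mid\Pi}\rho'(km)g(m)\prod_{p\mid\Pi/m}(1-g(p))\ll\frac1{\log z}\sum_{m\mid\Pi}\rho'(km)h(km).$$
Apply (3.1) to each of the three sieves. If the three index sets have $R$ elements in all, the resulting multiplicative function $f$ satisfies
$$\sum_{p\le y}h(p)f(p)\le\log^+\frac{\log y}{\log Z}+O(R+1).$$
The sum over $m$ is therefore $\ll e^{O(R)}$. So is the sum over $k_j$ in the first case, even with a factor $\tau(k_j)^s$. In the second case the sum over $k_j$ is $\ll e^{O(R)}\Theta_j$ by (3.2). Finally, the sums over the index sets are bounded, because $\prod_r(1+B4^{-r})<\infty$ for every $B$. □

## 4. Combinatorial identities

Let $u_1,\dots,u_4$ be independent, each a sum of two independent shifts, so that $\sum u_j\le\varepsilon$. To a factorization $n=bcb'c'$ attach the numbers
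$$l=\log b+u_1,\quad i=\log c+u_2,\quad l'=\log b'+u_3,\quad i'=\log c'+u_4,$$
$$T=l+i+l'+i',\qquad t=T/2-l-i=l'+i'-T/2,\qquad K=T-\log D+\varepsilon.$$
Note that $T$ and $K$ do not depend on the factorization. For $n\le x$,
$$T\le L+\varepsilon,\qquad K\le K_0+2\varepsilon,\qquad T/2-K\ge\kappa L-2\varepsilon.\tag{4.1}$$
For a function $F$ of $l,i,l',i'$ put
$$[F]=\sum_{bcb'c'=n}\mu(b)\mu(b')F,\qquad\langle F\rangle=\mathbb E\sum_na_n\rho_n[F].$$
The value of $\langle F\rangle$ is unchanged on interchanging $l$ with $l'$, or $i$ with $i'$. We use repeatedly the following fact: when one of $b,b'$ and one of $c,c'$ vary with their product fixed, the Möbius signs cancel unless that product is $1$.

For $n>1$ we have $\Lambda(n)=\int_0^\infty\sum_{bc=n}\mu(b)1_{i>v}\,dv$, and the integrand vanishes for $v<0$. Hence
$$\Lambda(n)=\sum_{b\mid n}\mu(b)\log^+\frac Yb+\int_{0<v<K}\ \sum_{bc=n}\mu(b)1_{i>v}\,dv,\tag{4.2}$$
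where $\log Y=\log D-\varepsilon-u_1-u_3-u_4$.

Put $v'=v+t$. We claim that for $0<v<K$
$$\sum_{bc=n}\mu(b)1_{i>v}=[1_{i\le v}1_{0<v'<i'}].\tag{4.3}$$
Indeed, $1_{0<v'<i'}=1_{l'<T/2-v}-1_{l'+i'\le T/2-v}$. In the first term $l'+i<T/2$, so $bc'>1$ and the sum over $b,c'$ vanishes. In the second, the sum over $b',c'$ leaves only $b'c'=1$. By (4.1) it gives $-\sum_{bc=n}\mu(b)1_{i\le v}$, which proves (4.3).

The integral in (4.2) is thus $[F_1]+[G]$, where
$$F_1=\int_{0<v<K}1_{i\le v}1_{K<v'<i'}\,dv,\qquad G=\int_{0<v,v'<K}1_{i\le v}1_{i'>v'}\,dv.$$
On the support of $G$ we have $|t|<K$, so $bc>1$ and $b'c'>1$ by (4.1). For each fixed $t$ we may therefore replace $1_{i\le v}$ by $-1_{i>v}$, and $1_{i'>v'}$ by $-1_{i'\le v'}$.

For $t<0$ make both replacements, and then interchange $(l,i)$ with $(l',i')$. Since $t\ne0$ almost surely, this shows that $\langle G\rangle=2\langle G1_{t>0}\rangle$. Next separate the terms with $i'>K$. Among the others, make the first replacement when $0<t\le2\varepsilon$.

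Since $\rho_p=1$ for $p>\delta$, and $LA(\delta)$ is negligible, we obtain with negligible error
$$S(x)=S_0(x)+\langle F_1\rangle+2\langle F_2\rangle-2\langle F_3\rangle+2\langle W_1\rangle-2\langle W_2\rangle.\tag{4.4}$$
Here $S_0(x)=\mathbb E\sum_na_n\rho_n\sum_{b\mid n}\mu(b)\log^+(Y/b)$ and, with $y_+=\max(y,0)$,
$$\begin{aligned}
F_2&=(K-t-i)_+\,1_{t>0}\,1_{i'>K},&\qquad F_3&=(i'-t)_+\,1_{0<t\le2\varepsilon}\,1_{i'\le K<i},\\
W_1&=(i'-t-i)_+\,1_{t>2\varepsilon}\,1_{i'\le K},&W_2&=\min(i,i'-t)_+\,1_{0<t\le2\varepsilon}\,1_{i,i'\le K}.
\end{aligned}$$

## 5. Evaluation of $S_0(x)$

Write $\rho_n=\sum_{\nu\mid n}\lambda_\nu$ and insert (1.1). The moduli satisfy $[\nu,b]\le\delta Y\le D$, so the remainders are negligible by (R′). The main term is
$$A(x)\,\mathbb E\sum_\nu\lambda_\nu g(\nu)\sum_{k\mid\nu}\mu(k)\int_1^{Y/k}M_\nu(y)\frac{dy}y.$$
By (2.3), extending the integral to infinity costs
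$$\ll A(x)L^{-7}\sum_{\nu\le\delta}\tau(\nu)g(\nu)\sigma_\nu\ll A(x)L^{-5}.$$
The sum over $k$ then vanishes unless $\nu=1$, and $\int_1^\infty M_1(y)\,dy/y=H$. Thus $S_0(x)-HA(x)$ is negligible.

## 6. Estimation of $\langle F_1\rangle$, $\langle F_2\rangle$, $\langle F_3\rangle$

We also need the sums $\langle F\rangle^*$ in which $\rho_n$ is replaced by
$$\rho^*=\rho_n\,\rho(n;P,z)\,\rho(bcc';z,Z),\qquad P\le z\le Z.$$
To *open the sieve* is to write $\rho_n$ or $\rho^*$ as a sum of coefficients $\lambda_{\mathbf d}$ over $d_1\mid b$, $d_2\mid c$, $d_3\mid b'$, $d_4\mid c'$. We have $|\lambda_{\mathbf d}|\le1$. The product $d=d_1d_2d_3d_4$ is at most $\delta$ for $\rho_n$, and at most $\delta Z^{16}\le\min(\sqrt Q,x^{\kappa/10})$ for $\rho^*$.

By a *weight* we mean a function $F\ll L$ of $l,i,l',i'$ which is piecewise linear with boundedly many polyhedral pieces. Its variation along any line is $O(L)$. In the next lemma $F$ may also depend on $\mathbf d$ and on the $u_j$.

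**Lemma 4.** *Let $F$ be a weight with the following properties for $bcb'c'\le x$, where $c'$ may be any positive real number.*

(i) *$F=0$ unless $bcb'd_4\le D$.*

(ii) *For fixed $T,l,i$, the value of $F$ is independent of $l'$ when $l'\le\kappa L/2$.*

*Then $\langle F\rangle$ is negligible. If also $l+i=L/2+O(\varepsilon)$ on the support of $F$, then $\langle F\rangle^*$ is negligible.*

*Proof.* Open the sieve and fix every variable except $c'$. Then $n$ runs over the multiples of $k=bcb'd_4$. By partial summation,
$$\sum_{k\mid n}a_nF=g(k)\sum_{n\le x}a_nF+O(Lr_k^*),$$
where $F$ is evaluated at $c'=n/bcb'$. Each $k$ occurs at most $7^{\omega(k)}$ times, so the remainders are negligible.

In the main term write $b'=d_3b_0$ and $m=bc/d_1d_2$, and sum first over $b_0$ coprime to $dm$. By (ii), $F$ is constant for $b_0\le x^{\kappa/4}$. Hence (2.3) and partial summation give $\sum\mu(b_0)g(b_0)F\ll\sigma_{dm}L^{-7}$. The main term is therefore
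$$\ll A(x)L^{-7}\sum_{\mathbf d}|\lambda_{\mathbf d}|g(d)\sigma_d\sum_m\tau(m)g(m)\sigma_m.$$
For $\langle F\rangle$ the two sums are $\ll\varepsilon^4$ and $\ll L^2$. For $\langle F\rangle^*$ they are $\ll L^4$ and, by (3.2), $\ll\varepsilon L$. Both results are negligible. □

On the supports of $F_1$ and $F_2$ we have $i'>K$, which implies $bcb'<D/\delta$. For fixed $T,l,i$ these weights involve $l'$ only through the conditions $l'<T/2-v$ and $l'<T/2-K+t$ respectively. By (4.1), both hold when $l'\le\kappa L/2$. The same argument applies to $F_3$ with the two pairs interchanged, the condition being $l<T/2-K-t$. Thus $\langle F_1\rangle$, $\langle F_2\rangle$ and $\langle F_3\rangle$ are negligible.

*Remark.* Let $F$ be a weight supported on $l,l'>\kappa L/2$. Lemma 4 applies to the terms with $c'/d_4>x/D$, and by symmetry to those with $c/d_2>x/D$. So after opening the sieve in $\langle F\rangle$ we may impose, with negligible error, either of the conditions
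$$c/d_2\le x/D,\qquad c'/d_4\le x/D.\tag{6.1}$$
The same holds for $\langle F\rangle^*$ if $l+i$ and $l'+i'$ are both $L/2+O(\varepsilon)$.

## 7. Reduction of $\langle W_1\rangle$ and $\langle W_2\rangle$

On the supports of $W_1$ and $W_2$ we have $K>0$ and
$$l,\ l'\ge T/2-K-2\varepsilon\ge\kappa L-4\varepsilon.\tag{7.1}$$
Consider the six numbers $l,\ l',\ l+i,\ l+i',\ l'+i,\ l'+i'$. We discard in turn the terms in which one of them lies in the interval $[L/2-w+2\varepsilon,\ L/2-\varepsilon]$.

These terms are negligible. Suppose, for example, that $l+i$ lies in the interval. Open the sieve and impose the first condition of (6.1). The pair $(l-\log d_1,\,i-\log d_2)$ is admissible, and each value of the outer variable $m=d_1d_2b'c'$ arises at most $8^{\omega(m)}$ times. So Lemma 2 applies, with $u_3,u_4$ frozen. The other three sums are treated alike, and for $l$ or $l'$ we use the second estimate of Lemma 2.

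Since $(T-K)/2=L/2-w+\eta-\varepsilon/2$, the remaining terms have this property:
$$\text{any of the six numbers which is at least }(T-K)/2-2\varepsilon\text{ exceeds }L/2-\varepsilon.\tag{7.2}$$

For $W_1$ we have $l+i<T/2-2\varepsilon<L/2-\varepsilon$, so (7.2) gives $t>K/2$. Then $l'=T/2+t-i'>(T-K)/2$, whence $l'>L/2-\varepsilon$. As $W_1=T/2-l'-i>0$, we get $W_1\ll\varepsilon$, $i\ll\varepsilon$ and $T=L+O(\varepsilon)$. After interchanging $i$ and $i'$, what remains is a weight $U_1\ll\varepsilon$ supported on
$$l'=L/2+O(\varepsilon),\quad i'=O(\varepsilon),\quad l+i=L/2+O(\varepsilon),\quad i\le2w.\tag{7.3}$$

For $W_2$ we use only the symmetric conditions $|t|\le2\varepsilon$, $i,i'\le K$ and $W_2\le\min(i,i')$. So we may suppose $i'\le i$. By (7.2), both $l+i$ and $l'+i'$ are $L/2+O(\varepsilon)$. If $l'>L/2-\varepsilon$, we again have a weight of the type $U_1$. Otherwise $l'<L/2-w+2\varepsilon$, so $i'\ge w-O(\varepsilon)$ and
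$$l+i'\ge L/2-K_0+w-O(\varepsilon)=L/2-w+2\eta-O(\varepsilon).$$
By (7.2), $l+i'>L/2-\varepsilon$. What remains is thus a weight bounded by $2w$ and supported on
$$l'=l+O(\varepsilon),\quad i'=i+O(\varepsilon),\quad l+i=L/2+O(\varepsilon),\quad w-O(\varepsilon)\le i,i'\le K_0+2\varepsilon.\tag{7.4}$$

Now fix $\beta\ge2\varepsilon$, an absolute multiple of $\varepsilon$, so large that $l+i$ and $l'+i'$ in (7.3), and all four sums $l+i,\ l+i',\ l'+i,\ l'+i'$ in (7.4), are at most $L/2+\beta-2\varepsilon$. Split the last weight as $U_2+U_3+U_4$, where

- $U_2$ is the part with $l'\ge K_0+\eta$;
- $U_3$ is the part with $l'<K_0+\eta$ and $|l'-i'|\le\beta+\varepsilon$;
- $U_4$ is the part with $l'<K_0+\eta$ and $|l'-i'|>\beta+\varepsilon$.

## 8. Estimation of $\langle U_4\rangle$

Here no variable is long enough to be sifted. We split one of them further and show that Lemma 2 covers every term.

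Open the sieve and impose the first condition of (6.1). In this section $b,c,b',c'$ denote the variables divided by $d_1,d_2,d_3,d_4$, and $l,i,l',i'$ are lowered accordingly. The relations (7.4) and the upper bounds defining $\beta$ still hold, and
$$c\le x/D,\qquad l,l'>\kappa L/2,\qquad l'<K_0+\eta,\qquad|l'-i'|>\beta.$$
In particular $K_0>4\eta$ and $w>3\eta$.

*First suppose that $l'>i'+\beta$ or $l'<w-\eta/2$.* Write $u_4=u+u'$ as a sum of two shifts. For $c'=c_1b_0c_2$ put $i_1=\log c_1$, $l_0=\log b_0+u$ and $i_2=\log c_2+u'$, so that $i'=i_1+l_0+i_2$. Insert the identity
$$1=-\sum_{c_1b_0c_2=c'}\mu(b_0)\,1_{i_1\le\beta<i_1+l_0}.$$
To verify it, write the condition as $1_{i_1\le\beta}-1_{i_1+l_0\le\beta}$ and note that $u\le\beta<\log c'$.

We have $i_2<i'-\beta$, so $c_2\le x/D$ and $l+i_2<L/2-\varepsilon$. Hence $(l,i_2)$ is admissible unless $l+i_2<L/2-w+\varepsilon$. In that event $l_0\ge w-O(\varepsilon)>\eta+\varepsilon$, and there are two cases.

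- If $l'>i'+\beta$, then $(l_0,i)$ is admissible. Indeed $l_0+i<l'+i-\beta<L/2-\varepsilon$, and
$$l_0+i\ge w+L/2-l'-O(\varepsilon)\ge L/2-w+\eta-O(\varepsilon).$$
- If $l'<w-\eta/2$, then $(l_0,i_2)$ is admissible, since $l_0+i_2=L/2-l'+O(\varepsilon)$.

*Next suppose that $w-\eta/2\le l'<i'-\beta$.* Write $u_3=u+u'$. For $b'=b_1c_0b_2$ put $l_1=\log b_1$, $i_0=\log c_0+u$ and $l_2=\log b_2+u'$. In the same way,
$$\mu(b')=-\sum_{b_1c_0b_2=b'}\mu(b_1)\mu(b_2)\,1_{l_1\le\beta<l_1+i_0}.$$
We have $l_2+i<L/2-\varepsilon$, so $(l_2,i)$ is admissible unless $l_2+i<L/2-w+\varepsilon$ or $l_2<\eta+\varepsilon$. In either of these events $i_0\ge w-\frac32\eta-O(\varepsilon)$, whence
$$l+i_0\ge L/2-K_0+w-\tfrac32\eta-O(\varepsilon)=L/2-w+\tfrac12\eta-O(\varepsilon).$$
Also $i_0\le l'<i'-\beta$, which gives $c_0\le x/D$ and $l+i_0<L/2-\varepsilon$. So $(l,i_0)$ is admissible.

Thus the sum is divided into boundedly many parts, each with an admissible pair. The weight and the case distinctions depend on the two variables of that pair only through their shifted logarithms. The outer variable is the product of four other variables and of $d_1,\dots,d_4$, so each value $m$ arises at most $8^{\omega(m)}$ times. By Lemma 2, $\langle U_4\rangle$ is negligible.

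## 9. Estimation of $\langle U_1\rangle$, $\langle U_2\rangle$, $\langle U_3\rangle$

So far only primes below $\delta$ have been sifted. Before taking absolute values we strengthen the sieve, which (B) allows us to do without loss.

**Lemma 5.** *Let $U$ be one of $U_1,U_2,U_3$, possibly restricted to an interval of $l'$. Then $\langle U\rangle^*-\langle U\rangle$ is negligible for any $P\le z\le Z$.*

*Proof.* On opening the sieve, the difference consists of the terms in which $d$ has a prime factor greater than $P$. Suppose that such a prime divides $d_1d_2$. Then $\beta<\log d_1d_2\le\min(w/2,\kappa L/10)$. By (7.1) and the choice of $\beta$, the pair $(l-\log d_1,\,i-\log d_2)$ is admissible. Impose (6.1) on $c$ and apply Lemma 2. In the other terms such a prime divides $d_3d_4$, and we use the other pair. □

As $\rho^*\ge0$, we may now drop the Möbius signs and use Lemma 3.

For $U_1$ take $z=Z$ and $(k_1,k_2,k_3)=(c,b,c')$. By (7.3), $k\le\sqrt x\,\delta^{O(1)}\le D/(\delta Z^8)$, $\Theta_1=\Theta_3=1$ and $\Theta_2\ll\varepsilon/w$. Since $U_1\ll\varepsilon$,
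$$\langle U_1\rangle\ll A(x)(\varepsilon/w)^2.\tag{9.1}$$

For $U_2$ split the range $\eta\le l'-K_0<w$ dyadically, and keep $l'-K_0\ge w$ as one piece. In each piece there is a number $y$ with $\eta\le y\le w$ such that $l'-K_0\ge y$ and $i$ lies in an interval of length $O(y)$. Take $\log z=\min(y/40,\log Z)\asymp y$ and the same $k_j$ as before. Then
$$k=n/b'\le D\delta e^{-y}\le D/(\delta z^8).$$
By (7.4), $\Theta_1\ll y/w$ and $\Theta_2,\Theta_3\ll\varepsilon/w$. As $U_2\le2w$, each piece contributes $\ll A(x)(\varepsilon/w)^2$. Hence
$$\langle U_2\rangle\ll A(x)(\varepsilon/w)^2\log(2w/\eta).\tag{9.2}$$

For $U_3$ all of $l,i,l',i'$ are $L/4+O(\varepsilon)$, so $w\asymp L$. Take $z=Z$, so that $\rho^*$ depends only on $n$. Since $\rho^*\le\tau(n)$, the terms with $\tau(n)>L^{2^{18}+5}$ contribute $\ll L^{-2^{18}-4}\sum a_n16^{\omega(n)}$, which is negligible by Lemma 1.

In the other terms we merge $b'$ and $c'$ into $m=b'c'$, at the cost of a factor $\tau(m)$. Fix an integer $s\ge2/\kappa$, and let $k_3$ be the product of the $[\omega(m)/s]$ smallest prime factors of $m$. Then $k_3\le x^{\kappa/2}$ and
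$$\tau(m)\ll\min(\tau(k_3)^s,L^{2^{18}+5}).$$
Apply Lemma 3 with $k_1=c$ and $k_2=b$. We have $k\le D/(\delta Z^8)$, $\Theta_1,\Theta_2\ll\varepsilon/w$ and $\Theta_3=1$. Therefore
$$\langle U_3\rangle\ll A(x)(\varepsilon/w)^2.\tag{9.3}$$

Theorem 1 follows from (4.4), the results of Sections 5–8, and (9.1)–(9.3).

## 10. An application

Let $a_n$ be the number of integer solutions of $a^2+b^4=n$. By [FI2], $H=4/\pi$ and
$$A(x)=4x^{3/4}\int_0^1\sqrt{1-t^4}\,dt+O(\sqrt x).$$
Section 3 and Proposition 4.1 of [FI2] verify the hypotheses of [FI, Theorem 3] at level $D_0=x^\theta$, for any fixed $\theta<\frac34$ close to $\frac34$, with $\delta$ a power of $\log x$ and $\Delta$ a small power of $x$. These hypotheses differ from ours in two respects, both dealt with in [FI].

First, the support is not squarefree. By [FI, §9], the sequence $\tilde a_n=\mu^2(n)a_n$ satisfies (1.2)–(1.4) and (R), at any fixed level $x^{\theta'}$ with $\theta'<\frac34$. Its constant is $\tilde H=H/G$, where $G=\prod_p(1-g(p^2))$. By [FI, (9.10)], $|\tilde A(x)-GA(x)|$ is at most the sum called $E$ there, which is shown to be $O(A(x)L^{-2^{22}})$. Thus $\tilde H\tilde A(x)=HA(x)(1+O(L^{-2}))$. The bilinear forms of the two sequences coincide.

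Second, the bilinear estimate is given for $n$ free of small prime factors. By [FI, §10] it implies the averaged bound
$$\int\!\!\int_1^{x/D_0}\sum_mB_m(N,C)\,\frac{dC}C\,\frac{dN}N\ll A(x)L^{1-2^{22}},$$
and its analogue for $C=1$, after enlarging $\delta$ by a constant factor and replacing $\Delta$ by a smaller power of $x$. We can therefore choose $D$ between $D_0$ and $2D_0$ for which the same bound holds for $\int\sum_mB_m(N,x/D)\,dN/N$. For this $D$ we have (2.2), which is all that the proof of Theorem 1 used of (B).

Hence (1.6) holds, with error $O((\log\log x/\log x)^2)$. Higher prime powers contribute $O(x^{2/3})$, and the Corollary follows.

## 11. Limitations

The sequences in this section are nonnegative and supported on squarefree numbers. They satisfy (1.2)–(1.4) with $g(p)=1/(p+1)$, and (R) with $D=x^\theta$. Throughout, $x$ is large and $c_0>0$ does not depend on $x$ or $\delta$.

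**Theorem 2.** *Let $q\ge2$ be even, let $1-2/q<\theta<1-1/q$, and let $\xi>0$ be small in terms of $\theta$ and $q$. If $\log x\le\delta\le\Delta=x^\xi$, there is such a sequence which satisfies* (B) *in the ranges* (B1), (B2) *and has*
$$S(x)\le HA(x)\Big\{1-c_0\Big(\frac{\log\delta}{\log x}\Big)^{q-2}\Big\}.$$

The case $q=4$ shows that (1.6) is sharp for $\frac12<\theta<\frac34$. The case $q=2$ is the obstruction below level $x^{1/2}$, already known from [FM].

**Theorem 3.** *Suppose that $2r+1\le1/(1-\theta)<2r+2$ for an integer $r\ge1$, and let $\xi>0$. There is such a sequence which satisfies* (B) *for all $x^\xi\sqrt D<N\le\sqrt x$ and $1\le C\le x/D$, and has $S(x)\le(1-c_0)HA(x)$.*

Both theorems come from one construction. Its case $E=1-X$ below is Ford's [F], and the use of perturbations bounded only from below is an idea of [FM].

Fix integers $q\ge2k\ge2$, and let $1\le y\le L/(4q^2)$. Put $I=[L/q-y,\ L/q+y]$, and let $\chi_j$ be the $j$-fold convolution of $1_I$, which is supported on $jI$. A prime has *degree* $j\le q$ if $\log p\in jI$. The degree of a product of such primes is the sum of their degrees. A product which lies in $(x/2,x]$ has degree $q$.

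Let $E(X)=\sum e_jX^j$ be a fixed polynomial of degree $k$, with $e_0=1$ and coefficients in a real polynomial ring. Let $\phi$ be a linear functional on that ring. Write
$$1/E=\sum m_jX^j,\qquad\log E=\sum_{j\ge1}c_jX^j.$$
Define a multiplicative function $f$, supported on squarefree numbers, by $f(p)=c_j\chi_j(\log p)\log p$ if $p$ has degree $j$, and $f(p)=0$ for the other primes. For $n\le x$ put
$$a_n=\mu^2(n)+\vartheta\,\phi(f(n))\,1_{n>x/2},\qquad0<\vartheta\le1.$$

The prime number theorem, applied to each prime factor, and the identity $E=\exp(\log E)$ give
$$\sum_{n\le t,\ \deg n=j,\ (n,m)=1}f(n)=e_j\int_1^t\chi_j(\log v)\,dv+O(tL^{-B})\tag{11.1}$$
for $1\le j\le q$, $m,t\le x$ and any fixed $B$. The same holds for $\mu f$ with $m_j$ in place of $e_j$.

The sequence $\mu^2(n)$ has $r_d(t)\ll\tau(d)\sqrt{x/d}$. It satisfies (B) for $C\le Nx^{-\xi}$ with any power of $L$ saved, because $\sum_{b\le t,\,(b,m)=1}\mu(b)\ll\tau(m)t(\log t)^{-B}$. Together with (11.1), this gives three properties of $a_n$.

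(a) *If $D\le x^{1-k/q}e^{-qy}$, then* (1.2) *and* (R) *hold.* Indeed, for $d\le x^{1-k/q}e^{-qy}$ the cofactor $n/d$ has degree $j>k$, and $e_j=0$.

(b) *For $C\le Nx^{-\xi}$, the bound* (B) *holds provided that $\phi(m_je_sf(m))=0$ whenever $(j+s)I$ meets $(\log N,\log2N]$ and $\deg m=q-j-s$.* Indeed, write the inner variable as $bc$, as in Lemma 2, with $\deg b=j$ and $\deg c=s$. Summing over $b$ and then over $c$ gives a real multiple of $m_je_sf(m)$, with error $O(NL^{-B})$.

(c) *We have $HA(x)=x+O(xL^{-B})$ and $S(x)=x+\vartheta\phi(c_q)J+O(xL^{-B})$*, where
$$J=\int_{x/2}^x\chi_q(\log v)\log v\,dv\asymp xLy^{q-1}.$$

*Proof of Theorem 2.* Take $E=1-X$, $\phi$ the identity, and $y=q^{-1}\log\delta$. Then $c_j=-1/j$. For $n$ of degree $q$, the value $f(n)$ has the sign of $\mu(n)$ and is $\ll L^{\omega(n)}y^{q-\omega(n)}$. Since $q$ is even, it can be negative only when $\omega(n)\le q-1$. So $a_n\ge0$ if $\vartheta$ is a small constant times $L^{1-q}y^{-1}$.

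For small $\xi$ the condition in (a) holds. The condition in (b) is empty, because $(\frac q2-1)I$ lies below $\log(\sqrt D/\Delta)$ and $\frac q2I$ lies above $\log(2\sqrt x/\delta)$. Now (c) gives the result. □

*Proof of Theorem 3.* Choose large integers $k$ and $q=(2r+1)k+2\ell$ such that
$$0\le2\ell<k,\qquad1-\theta-\xi/2<k/q<1-\theta.$$
Let $y$ be a sufficiently small constant times $L$. Then (a) applies, and the degrees in (b) satisfy
$$rk+\ell+2=\tfrac12(q-k)+2<j+s\le\tfrac12q<(r+1)k.\tag{11.2}$$
Also $x/D\le\sqrt D<Nx^{-\xi}$, since $\theta\ge\frac23$.

Work in $\mathbb R[u,\zeta]$ and take
$$E=E_0-\zeta X^k,\qquad E_0=1-2uX+X^2.$$
Let $\phi$ extract the coefficient of $\zeta^{2r+1}$ and integrate it against $(1-u^2)^{r+1/2}$ over $[-1,1]$. Give $u$ and $\zeta$ the weights $1$ and $k$. Then $e_j$, $m_j$ and $c_j$ have weight at most $j$.

We use the Gegenbauer polynomials [Sz, §4.7], defined by $E_0^{-\lambda}=\sum_aC_a^{(\lambda)}(u)X^a$. They are orthogonal with respect to $(1-u^2)^{\lambda-1/2}$, and
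$$C_a^{(\lambda+1)}=C_{a-2}^{(\lambda+1)}+(1+a/\lambda)C_a^{(\lambda)}.\tag{11.3}$$

Assume (11.2). Then $m_j$ is the coefficient of $X^j$ in $\sum_{h\le r}\zeta^hX^{hk}E_0^{r-h}E_0^{-r-1}$. It is therefore a sum of terms $C_a^{(r+1)}$ with $a\ge j-hk-2(r-h)$, each multiplied by a polynomial of weight at most $j-a$. If $e_s\ne0$, then either $s\le2$, or $s=k$ and only $h\le r-1$ occur. In both cases
$$a\ge j+s-rk-2>\ell.$$
In $m_je_sf(m)$ the multiplier of $C_a^{(r+1)}$ has weight at most $q-a$. Its coefficient of $\zeta^{2r+1}$ thus has degree at most $2\ell-a<a$ in $u$. By orthogonality $\phi(m_je_sf(m))=0$, and (b) applies.

On the other hand,
$$\phi(c_q)=-\frac1{2r+1}\int_{-1}^1C_{2\ell}^{(2r+1)}(u)(1-u^2)^{r+1/2}\,du.$$
By repeated use of (11.3), $C_{2\ell}^{(2r+1)}$ is a combination of $C_0^{(r+1)},C_2^{(r+1)},\dots,C_{2\ell}^{(r+1)}$ with positive coefficients. Hence $\phi(c_q)<0$. Finally $\phi(f(n))\ll L^q$, so $a_n\ge0$ when $\vartheta$ is a small constant times $L^{-q}$. Now (c) gives the result. □
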